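\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\aSR}{\widetilde{\mathrm{SR}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Counting the gaps in the subrank and slice rank of 3-tensors}
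\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The smallest values of the asymptotic subrank and asymptotic slice rank of 3-tensors are known, and the sets of all values are known to be discrete in several settings. Gesmundo and Zuiddam asked for the general structure of the gaps, and in particular how close the values come to an integer. We show that the asymptotic slice rank of complex 3-tensors takes $\exp(x^{(1/6+o(1))x})$ values up to $x$. We also determine, to the same accuracy, the number of values and the longest gap in each part of an interval $[n-1,n]$. The same laws hold for the asymptotic subrank of tight tensors over any field. In particular, over any field, there are asymptotic subranks on both sides of every large integer $n$ within distance $\exp(-n^{0.086n})$. Over a finite field, the asymptotic subrank of arbitrary 3-tensors takes $\exp(x^{\Theta(x)})$ values up to $x$.
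\end{abstract}

\noindent
2020 Math.~Subj.~Class.: (primary) 15A69, (secondary) 05A16, 14N07, 68R05

\section{Introduction}

The asymptotic subrank of a tensor is the rate at which its Kronecker powers can be diagonalized. The asymptotic slice rank is an upper bound on this rate, and is the quantity behind the cap set bound. On nonzero 3-tensors, the lists of values of both parameters begin
\[
1,\qquad 1.88988\ldots,\qquad 2,\qquad 2.68664\ldots.
\]
How do these lists go on? How many entries lie below $x$? How far apart are consecutive entries, and does the wide gap above $2$ have an analogue above larger integers?

\paragraph{Concrete gaps.}
Strassen \cite{Str88} found a gap above $1$. Its exact length was determined by Costa and Dalai \cite{CD} for the asymptotic slice rank and by Christandl, Gesmundo and Zuiddam \cite{CGZ} for the asymptotic subrank. The latter paper also showed that the following value is $2$. Gesmundo and Zuiddam \cite{GZ} found the fourth value. Their second open problem asks what structure the gaps have in general, and which values are nearest to a given integer on either side.

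\paragraph{General structure.}
Christandl, Vrana and Zuiddam \cite{CVZ} and Blatter, Draisma and Rupniewski \cite{BDR1,BDR2} proved countability and well-ordering theorems for these sets of values. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} proved discreteness in three settings that concern us: asymptotic slice rank over $\bbC$, asymptotic subrank over a finite field, and asymptotic subrank of tight tensors over any field. In the other direction, the sets of values are closed under polynomials with nonnegative integer coefficients \cite{WZ}. Franks and Reichenbach \cite{FR} showed that a related gap, the distance from the uniform point to the moment polytope of an unstable 3-tensor, can be exponentially small in the dimension. To our knowledge, the order of growth of the number of values was not known in any setting.

\paragraph{New results and methods.}
We make all three discreteness theorems quantitative. For the asymptotic slice rank over $\bbC$, and for the asymptotic subrank of tight tensors, the number $N(x)$ of values up to $x$ satisfies
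\[
\log\log N(x)\sim\tfrac16\,x\log x .
\]
The values are unevenly distributed between consecutive integers. Near $n-t$, the constant $1/6$ is replaced by an explicit function $\kappa(t)$, which decreases from $\kappa(0)=1/6$ to $\kappa(1)\approx0.0867$. This function governs both the number of values and the longest gap (Theorem~\ref{thm:main}). For the asymptotic subrank of arbitrary tensors, the upper bound on the gaps holds over every field. Over finite fields we get $\log\log N(x)=\Theta(x\log x)$, without the exact constant. We do not settle whether the asymptotic subrank equals the asymptotic slice rank, or whether it is discrete over infinite fields.

The tensors responsible for this abundance have $n$ slices, three of which have rank $n^{\Theta(n)}$. We build these three slices from long lattice walks whose local choices act as the digits of a real number. For the matching upper bound, we start from the recent formula of Sakabe, Do\u{g}an and Walter \cite{SDW} for the asymptotic slice rank. We prove an entropy inequality that limits the sizes of the three largest slices, and we use the classification of matrix pencils to show that the two largest slices have a short description.

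\section{The distribution of the values}

We first fix notation and state the results that we use. We then state the new bounds and derive the distribution of the values from them.

\subsection{Basic definitions}

All tensors have order three and all logarithms are natural. The subrank $\mathrm{Q}(T)$ is the largest $r$ for which linear maps on the three factors send $T$ to $\sum_{i=1}^r e_i\otimes e_i\otimes e_i$. The slice rank $\mathrm{SR}(T)$ is the least number of tensors with a flattening of rank one that sum to $T$. Put
\[
\aQ(T)=\lim_{N\to\infty}\mathrm{Q}(T^{\boxtimes N})^{1/N},\qquad
\aSR(T)=\liminf_{N\to\infty}\mathrm{SR}(T^{\boxtimes N})^{1/N}.
\]
We have $\aQ\le\aSR$, and both are at most the smallest flattening rank. The parameter $\aQ$ is monotone under degeneration and invariant under field extension \cite{Str88}. A tensor in $\bbF^a\otimes\bbF^b\otimes\bbF^c$ is \emph{concise} if its flattening ranks are $a,b,c$. Every tensor is equivalent under restriction to a concise one. By its \emph{slices} we mean the $a$ matrices of size $b\times c$ obtained by fixing the first index.

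Let $\Phi$ be a finite nonempty set of index triples. For a probability distribution $P$ on $\Phi$, let $P_1,P_2,P_3$ be its marginals. Let $H$ denote Shannon entropy. For a probability vector $\theta\in\bbR^3$, define
\[
F_\theta(\Phi)=\max_P\exp\Bigl(\sum_i\theta_iH(P_i)\Bigr),\qquad
F(\Phi)=\min_\theta F_\theta(\Phi)=\max_P\min_i e^{H(P_i)}.
\]
The last equality is the minimax theorem. We write $\Phi\sqcup\Psi$ for the union of two sets placed on disjoint indices in all three factors. The chain rule for entropy gives
\begin{equation}\label{eq:add}
F_\theta(\Phi\sqcup\Psi)=F_\theta(\Phi)+F_\theta(\Psi).
\end{equation}
We will often use Gibbs' inequality $H(p')\le-\sum_ip'_i\log p_i$ for probability vectors $p,p'$, in which equality holds only if $p'=p$.

The set $\Phi$ is \emph{tight} if there are injective maps $u_1,u_2,u_3$ from the three index sets to some $\bbZ^d$ such that $u_1(i)+u_2(j)+u_3(k)=0$ for all $(i,j,k)\in\Phi$. Disjoint unions of tight sets are tight. A tensor is tight if its support in some bases is tight. We study the sets
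\[
\calQ(\bbF)=\{\aQ(T):T\text{ over }\bbF\},\qquad
\calS=\{\aSR(T):T\text{ over }\bbC\},\qquad
\calT=\{F(\Phi):\Phi\text{ tight}\}.
\]

\subsection{Previously known results}

\begin{theorem}[\cite{Str91,ST}]\label{thm:tight}
Over any field, every nonzero tensor satisfies $\aQ(T)\le\aSR(T)\le F(\supp T)$. If $\supp T$ is tight, the three numbers are equal.
\end{theorem}

Thus $\calT$ is the set of asymptotic subranks of nonzero tight tensors over any field, and $\calT\subseteq\calS\cap\calQ(\bbF)$.

\begin{theorem}[{\cite[Corollary 1.2]{SDW}}, with \cite{ST}]\label{thm:sdw}
Every nonzero complex tensor satisfies $\aSR(T)=\min_gF(\supp(g\cdot T))$, where $g$ runs over all changes of bases in the three factors.
\end{theorem}

\begin{theorem}[\cite{BCLSZ}]\label{thm:cube}
Over any field, a concise tensor $T$ of format $a\times b\times c$ satisfies $\aQ(T)\ge\min\{a,b,c\}^{1/3}$.
\end{theorem}

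\subsection{New results}

The function $\psi(C)=3(C\log C-C+1)$ is convex and increasing on $[1,\infty)$, and $\psi(1)=0$. For $t\in[0,1]$, define $C(t)\ge1$ and $\kappa(t)$ by
\[
\psi(C(t))=t,\qquad \kappa(t)=\frac1{6\,C(t)}.
\]
Then $\kappa$ is continuous and decreasing, with $\kappa(0)=1/6$ and $\kappa(1)\approx0.0867$. Our first theorem says that every large real number is very close to a value.

\begin{theorem}\label{thm:dense}
For every $\delta>0$ and every sufficiently large real $x$, the following holds. Write $x=n-t$ with $n\in\bbZ$ and $0<t\le1$. There is a tight set $\Psi$ such that
\[
|F(\Psi)-x|\le\exp\bigl(-x^{(\kappa(t)-\delta)x}\bigr).
\]
\end{theorem}

The second theorem shows that the function $\kappa$ cannot be improved.

\begin{theorem}\label{thm:count}
Fix $s\in[0,1)$. As the integer $n$ tends to infinity,
\[
\bigl|\calS\cap[n-1,n-s]\bigr|\le\exp\bigl(n^{(\kappa(s)+o(1))n}\bigr).
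\]
\end{theorem}

The proof of Theorem~\ref{thm:count} works over any algebraically closed field for which the formula of Theorem~\ref{thm:sdw} holds. For the asymptotic subrank no such formula is known, and we prove a weaker bound.

\begin{theorem}\label{thm:finite}
If $\bbF$ is a fixed finite field, then $|\calQ(\bbF)\cap[0,x]|\le\exp\bigl(x^{2x+O(1)}\bigr)$.
\end{theorem}

Together, the first two theorems give our main result.

\begin{theorem}\label{thm:main}
Let $\calV$ be either $\calS$ or $\calT$. Fix $0\le s<t\le1$, and for an integer $n$ let $I_n=[n-t,n-s]$. Then:
\begin{enumerate}[\upshape(a)]
\item $|\calV\cap[0,x]|=\exp\bigl(x^{(1/6+o(1))x}\bigr)$;
\item $|\calV\cap I_n|=\exp\bigl(n^{(\kappa(s)+o(1))n}\bigr)$;
\item the longest open subinterval of $I_n$ that avoids $\calV$ has length $\exp\bigl(-n^{(\kappa(t)+o(1))n}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $\calT\subseteq\calV\subseteq\calS$. The upper bound in (b) is Theorem~\ref{thm:count}. The upper bound in (c) follows by applying Theorem~\ref{thm:dense} to the midpoint of an interval that avoids $\calV$. For the lower bound in (b), apply the upper bound in (c) to $[n-s',n-s]$ and let $s'$ decrease to $s$. For the lower bound in (c), apply the upper bound in (b) to $[n-t,n-t']$ and let $t'$ increase to $t$. Finally, (a) follows by summing (b) with $s=0$ and $t=1$. The terms with bounded $n$ are finite by the discreteness theorem of \cite{BCLSZ}.
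\end{proof}

\begin{corollary}
Let $\bbF$ be any field. For large integers $n$, the set $\calQ(\bbF)$ contains values $v_-<n<v_+$ with
\[
n-v_-\le\exp\bigl(-n^{(1/6-o(1))n}\bigr),\qquad
v_+-n\le\exp\bigl(-n^{(\kappa(1)-o(1))n}\bigr).
\]
If $\bbF$ is finite, then
\[
\bigl(\tfrac16-o(1)\bigr)x\log x\le\log\log|\calQ(\bbF)\cap[0,x]|\le(2+o(1))\,x\log x.
\]
\end{corollary}

\begin{proof}
For $v_-$, apply Theorem~\ref{thm:dense} at $x=n-\exp(-n^{(1/6-2\delta)n})$. For $v_+$, apply it at $x=n+\exp(-n^{(\kappa(1)-2\delta)n})$. Here $\delta>0$ is arbitrarily small. The last statement combines Theorem~\ref{thm:main}(a) for $\calT$ with Theorem~\ref{thm:finite}.
\end{proof}

\section{Preliminary results}

The first two subsections prepare the proof of Theorem~\ref{thm:dense}. The third prepares Theorem~\ref{thm:count}, and the fourth prepares Theorem~\ref{thm:finite}.

\subsection{Tight supports from lattice walks}

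Let $K$ be a large integer. It is an absolute constant, fixed in the proof of Lemma~\ref{lem:digits}. Put
\[
\gamma_1=1,\qquad\gamma_2=\frac{K+1}{K},\qquad\gamma_3=\frac{K+1}{K+2}.
\]
These numbers lie in $[1/2,2]$. A \emph{weighted support} is a tight set $\Phi\subseteq[3]\times J\times J$ with a function $w\colon\Phi\to\bbR_{\ge0}$ such that the second and third marginals of $w$ are the same positive function $m$ on $J$, and
\begin{equation}\label{eq:product}
m(j)\,m(k)=\gamma_i^2\qquad\text{for all }(i,j,k)\in\Phi.
\end{equation}
Its \emph{mass vector} $\mu\in\bbR^3$ is the first marginal of $w$. Mass vectors add under disjoint unions. A single triple $(i,j,j)$ of weight $\gamma_i$ is a weighted support with mass vector $\gamma_ie_i$.

For $z=(g,h)\in\bbZ^2$, put
\[
\chi(z)=\gamma_2^{2g}\gamma_3^{2h},\qquad
\phi(z)=\chi(z)-\chi(z)^{-1},\qquad
\nu(z)=\bigl(\chi(z)+\chi(z)^{-1},\ g\phi(z),\ h\phi(z)\bigr).
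\]
We call $\log\chi(z)$ the \emph{height} of $z$ and $\phi(z)$ its \emph{charge}. A \emph{walk} is a sequence $0=z_0,z_1,\dots,z_L$ in $\bbZ^2$ made of \emph{up steps} $(1,0)$ and \emph{down steps} $(0,1)$. It is \emph{admissible} if for $1\le l\le L$,
\[
\tfrac12\le\chi(z_l)\le2\qquad\text{and}\qquad 0\le S_l\le\tfrac12,\quad\text{where }S_l=\sum_{k=l}^L\phi(z_k).
\]
Let $\Lambda$ be the invertible linear map $\mu\mapsto(\mu_1+\mu_2+\mu_3,\ \mu_2/2,\ \mu_3/2)$.

\begin{lemma}\label{lem:walk}
For every admissible walk there is a weighted support whose mass vector satisfies $\Lambda\mu=e_1+\sum_{l=1}^L\nu(z_l)$.
\end{lemma}

\begin{proof}
Let $J=\{0,\pm z_1,\dots,\pm z_L\}\subseteq\bbZ^2$. These $2L+1$ points are distinct. Put $m=\chi|_J$ and $S_{L+1}=0$. Form a graph on $J$ with the following edges:
\begin{itemize}
\item a loop at $0$, of colour $1$ and weight $1-S_1$;
\item for each $l\ge1$, an edge from $z_l$ to $-z_l$, of colour $1$ and weight $\chi(z_l)^{-1}-S_{l+1}$;
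\item for each $l\ge1$, an edge from $-z_{l-1}$ to $z_l$ of weight $S_l$, which has colour $2$ if the $l$-th step is up and colour $3$ if it is down.
\end{itemize}
Let $\Phi$ contain $(i,j,k)$ and $(i,k,j)$ whenever $jk$ is an edge of colour $i$, and give these triples the weight of the edge. The loop gives one triple.

All weights are nonnegative by admissibility, and the weights at $j\in J$ sum to $\chi(j)$. On edges of colours $1,2,3$ the vector $j+k$ equals $(0,0)$, $(1,0)$, $(0,1)$, respectively. This proves both tightness and \eqref{eq:product}. The total weight is $\sum_{j\in J}\chi(j)$, which gives the first coordinate of $\Lambda\mu$. Next, $\mu_2/2$ is the sum of $S_l$ over the up steps. In this sum $\phi(z_k)$ occurs once for each up step among the first $k$ steps. This gives the second coordinate, and the third is obtained in the same way.
\end{proof}

\subsection{Prescribing the mass vector}

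The next lemma is the main part of the construction. It shows that mass vectors of size $Z$ can be prescribed up to an error that is exponentially small in $Z$.

\begin{lemma}\label{lem:digits}
There are absolute constants $K$ and $c_0>0$ with the following property. For every $\mu\in\bbR^3$ with $\min_i\mu_i\ge1/c_0$, there is a weighted support whose mass vector $\mu'$ satisfies
\[
\|\mu'-\mu\|_\infty\le\exp\bigl(-c_0\min_i\mu_i\bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ be a positive integer, to be chosen at the end. We use a bounded number of walks of length $O(N)$, all following a common template.

\medskip\noindent\emph{Step 1: the template.}
A template starts at $0$ and consists of up steps, down steps and \emph{switches}. A switch goes from $z$ to $z+(1,1)$, and a walk may traverse it through either $z+(1,0)$ or $z+(0,1)$. When we add up charges along the template, the middle position of a switch contributes the average of the two possible charges. The charge of a segment does not include that of its starting point.

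An up step raises the height by $\eta=2\log\gamma_2$, and a down step lowers it by a number in $[\eta/2,\eta)$. In this step of the proof, implied constants are independent of $K$ and $N$. Call a point \emph{level} if its height lies in $[0,\eta)$. From any point we can \emph{return} to a level point, by taking up steps while the height is negative, or down steps while it is at least $\eta$.

Starting from a level point, a \emph{rise} consists of six up steps and a return. Its points all have nonnegative charge, and its total charge is at least $\eta$. A \emph{dip} consists of six down steps and a return. Only the first and last points of a dip can have positive charge, and each contributes at most $2\sinh\eta\le3\eta$. For $2\le l\le6$, its $l$-th point has height at most $-(l-2)\eta/2$, hence charge at most $-(l-2)\eta$. So a dip has total charge at most $-4\eta$. Rises and dips have $O(1)$ steps, and their heights are $O(\eta)$.

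A \emph{block} consists of four switches, one up step and three more switches. A \emph{round} starts at a level point and consists of a block, a return and a correction. If the charge accumulated since $0$ is positive after the return, the correction consists of dips until this charge is at most zero. If it is negative, the correction consists of rises until it is at least zero.

After each round, the absolute value of the accumulated charge is at most that of a single rise or dip. Hence each round has $O(1)$ steps, and all heights and all accumulated charges are $O(\eta)$. The \emph{main part} of the template consists of $N$ rounds. Now fix $K$ so large that:
\begin{itemize}
\item all points of rounds and rises have $|\phi|\le1/100$, including both middle points of each switch;
\item all accumulated charges in the main part have absolute value at most $1/20$;
\item every rise has total charge at most $1/20$.
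\end{itemize}
Complete the template by a \emph{tail} of rises whose total charge lies in $[1/5,1/4]$. From now on constants may depend on $K$. The template has length $O(N)$.

\medskip\noindent\emph{Step 2: the effect of the switches.}
Identify $(g,h)$ with the monomial $X^gY^h$, and extend $\nu$ and $\phi$ linearly to $\bbQ[X,Y]$. Let $J_\pm f$ be the value of $(f,X\partial_Xf,Y\partial_Yf)$ at the point $(\gamma_2^{\pm2},\gamma_3^{\pm2})$. Then
\[
\nu(f)=J_+f+\diag(1,-1,-1)J_-f,\qquad \phi(f)=(J_+f-J_-f)_1.
\]
Write $W=XY$ and $\omega=\gamma_2^2\gamma_3^2>1$. Relative to the start of a block, its switches start at
\begin{equation}\label{eq:seven}
1,\quad W,\quad W^2,\quad W^3,\quad XW^4,\quad XW^5,\quad XW^6.
\end{equation}
For $Q$ in the rational span of $1,W,XW^4$, the polynomial $R=(W-\omega^{-1})^2Q$ is a combination of the monomials \eqref{eq:seven}, and $J_-((X-Y)R)=0$.

The map $Q\mapsto J_+((X-Y)R)$ is a bijection onto $\bbQ^3$. Indeed, $J_+$ sends $1,W,XW^4$ to nonzero multiples of the independent vectors $(1,0,0)$, $(1,1,1)$, $(1,5,4)$, and the factor $(X-Y)(W-\omega^{-1})^2$ does not vanish at $(\gamma_2^2,\gamma_3^2)$. Clearing denominators, we get a positive integer $D$ and integer combinations $R_1,R_2,R_3$ of the monomials \eqref{eq:seven} such that
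\[
J_+((X-Y)R_i)=De_i,\qquad J_-((X-Y)R_i)=0.
\]
After scaling $D$ and the $R_i$, we may assume that $D\bbZ^3$ lies in the lattice generated by the three rational vectors $\Lambda(\gamma_ie_i)$.

Let the $k$-th block start at $y_k=(g_k,h_k)$. For a \emph{digit} $d\in\bbZ^3$, put $R_d=\sum_id_iR_i$. The product rule gives
\begin{equation}\label{eq:effect}
\nu\bigl(X^{g_k}Y^{h_k}(X-Y)R_d\bigr)=D\chi(y_k)U_kd,\qquad
\phi\bigl(X^{g_k}Y^{h_k}(X-Y)R_d\bigr)=D\chi(y_k)d_1,
\end{equation}
where $U_kd=(d_1,\ d_2+g_kd_1,\ d_3+h_kd_1)$. Note that $U_k\in\mathrm{GL}_3(\bbZ)$.

\medskip\noindent\emph{Step 3: choosing the digits.}
We have $\chi(y_k)=a_k/b_k$ with the coprime integers
\[
a_k=(K+1)^{2(g_k+h_k)},\qquad b_k=K^{2g_k}(K+2)^{2h_k}.
\]
Here $b_1=1$. Since rounds have bounded length, $b_k/b_{k-1}$ is an integer between $2$ and a constant $B$. We claim that for every $\tau\in\bbR^3$ there are digits $d^{(1)},\dots,d^{(N)}$ with entries in $[-B,B]$ such that
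\begin{equation}\label{eq:digits}
\operatorname{dist}_\infty\Bigl(\tau-\sum_{k=1}^N\chi(y_k)U_kd^{(k)},\ \bbZ^3\Bigr)\le2^{-N},\qquad
\Bigl|\sum_{k\le l}\chi(y_k)d^{(k)}_1\Bigr|\le4B\quad\text{for all }l.
\end{equation}

Round $\tau$ to a nearest point $\tau_N\in b_N^{-1}\bbZ^3$. The error is at most $1/(2b_N)\le2^{-N}$. For $k=N,\dots,2$, given $\tau_k\in b_k^{-1}\bbZ^3$, solve
\[
a_kU_kd^{(k)}\equiv b_k\tau_k\pmod{b_k/b_{k-1}}.
\]
This is possible because $a_kU_k$ is invertible modulo $b_k$. Then $\tau_{k-1}=\tau_k-\chi(y_k)U_kd^{(k)}$ lies in $b_{k-1}^{-1}\bbZ^3$. We end with $\tau_1\in\bbZ^3$ and put $d^{(1)}=0$.

In each congruence we choose representatives in $[-B,B]$. We take $d_1^{(k)}\le0$ if the sum $\sum_{l>k}\chi(y_l)d_1^{(l)}$ is positive, and $d_1^{(k)}\ge0$ otherwise. Since $\chi(y_k)\le2$, these sums stay in $[-2B,2B]$. This proves \eqref{eq:digits}.

\medskip\noindent\emph{Step 4: distributing the switches among the walks.}
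Let $B'$ bound the absolute values of the coefficients of $R_d$ for $d\in[-B,B]^3$. Fix an integer $M\ge50(4BD+B')$. Given digits as in Step~3, we send $2M$ walks along the template. Consider a switch of the $k$-th block, and let $r$ be the coefficient in $R_{d^{(k)}}$ of its monomial in \eqref{eq:seven}. The $M+r$ walks with the smallest accumulated charges take the up step first. The other $M-r$ take the down step first.

We check that all these walks are admissible. At a switch, the first group gains more charge than the second, by an amount in $[0,1/50]$. Since this extra amount goes to the walks with the smallest charges, induction shows that any two walks differ in accumulated charge by at most $1/50$ at all times.

The sum of the $2M$ accumulated charges differs from $2M$ times that of the template by at most $4BD+B'$. Here \eqref{eq:effect} and \eqref{eq:digits} bound the contribution of the completed blocks by $4BD$, and an incomplete block contributes at most $7B'/50$. So in the main part, every accumulated charge of every walk has absolute value at most
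\[
\tfrac1{20}+\tfrac1{100}+\tfrac1{50}\le\tfrac1{10}.
\]
The charges in the tail are nonnegative and have sum in $[1/5,1/4]$. It follows that every sum $S_l$ lies in $[0,1/4+1/5]$. The bound $|\phi|\le1/100$ gives $1/2\le\chi\le2$, so the walks are admissible.

\medskip\noindent\emph{Step 5: conclusion.}
Take the disjoint union of the weighted supports that Lemma~\ref{lem:walk} assigns to the $2M$ walks. Its mass vector $\mu''$ has entries $O(N)$. By \eqref{eq:effect},
\[
\Lambda\mu''=\nu_0+D\sum_{k=1}^N\chi(y_k)U_kd^{(k)},
\]
where $\nu_0$ depends on the template and on $M$, but not on the digits. Use Step~3 with $\tau=(\Lambda\mu-\nu_0)/D$. By the choice of $D$, there are integers $n_1,n_2,n_3$ such that
\[
\mu-\mu''=\sum_in_i\gamma_ie_i+O(2^{-N}).
\]
Let $N=\lfloor c_1\min_i\mu_i\rfloor$ for a sufficiently small constant $c_1>0$. Then the $n_i$ are nonnegative once $\min_i\mu_i$ is large. Adding $n_i$ single triples with mass vector $\gamma_ie_i$, for each $i$, completes the proof.
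\end{proof}

\subsection{Passing to a graded tensor}

We now extract a structured tensor from an optimal basis in Theorem~\ref{thm:sdw}. The first-order conditions that we use go back to Strassen \cite{Str91}. A similar passage to tensors with prescribed marginals appears in \cite[Section 2.3]{YG}, and the boundary of the simplex of weights $\theta$ is studied in much greater depth in \cite{ALP}.

Let $p,q,r$ be positive probability vectors on $[a],[b],[c]$. A \emph{class} is a maximal set of indices in one factor that have equal probability. The classes split each factor into a direct sum, and a change of bases is \emph{graded} if it preserves every summand. A \emph{graded model} of a number $v$ consists of such vectors $p,q,r$, a positive probability vector $\theta\in\bbR^3$, and a tensor $S\in\bbC^a\otimes\bbC^b\otimes\bbC^c$ such that:
\begin{enumerate}[\upshape(G1)]
\item $H(p)=H(q)=H(r)=\log v$;
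\item $\supp S$ is contained in $E=\{(i,j,k):p_i^{\theta_1}q_j^{\theta_2}r_k^{\theta_3}=1/v\}$;
\item after any graded change of bases, $\supp S$ carries a distribution with marginals $p,q,r$.
\end{enumerate}
For a triple in $E$, the classes of two indices determine the class of the third. Gibbs' inequality gives $F_\theta(E)\le v$. With (G1) and (G3), this shows that in any graded bases
\begin{equation}\label{eq:sandwich}
\supp S\subseteq\Psi\subseteq E\quad\Longrightarrow\quad F(\Psi)=v.
\end{equation}

\begin{lemma}\label{lem:model}
All but $\exp(O(n^2\log n))$ of the numbers $v\in\calS\cap[0,n]$ are non-integers that have a graded model in which $S$ is concise and $a\le v^3$.
\end{lemma}

\begin{proof}
Discard the integers. Let $T$ be concise with $\aSR(T)=v$, and choose bases with $F(\supp T)=v$. Let $\theta$ and $P$ attain the outer minimum and the outer maximum in the two formulas for $F(\supp T)$. Then $P$ maximizes $\sum_i\theta_iH(P_i)$, and $H(P_i)=\log v$ whenever $\theta_i>0$. Write $p,q,r$ for the marginals of $P$. At least two entries of $\theta$ are positive, since otherwise $v$ would be a dimension.

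Every index occurs in $\supp T$, and $-u\log u$ has infinite slope at $0$. Hence $P_i$ is everywhere positive when $\theta_i>0$. Differentiating from $P$ towards a point mass gives
\begin{equation}\label{eq:kkt}
-\theta_1\log p_i-\theta_2\log q_j-\theta_3\log r_k\le\log v\qquad\text{on }\supp T,
\end{equation}
where terms with a zero coefficient are omitted. The $P$-average of the left side is $\log v$, so equality holds on $\supp P$.

Suppose first that some entry of $\theta$ vanishes, say $\theta_3=0$. The equality $p_i^{\theta_1}q_j^{\theta_2}=1/v$ on $\supp P$ matches the classes $A_l$ of the first factor with the classes $B_l$ of the second. Matched classes have the same total probability $\pi_l$, and $\pi_l=|A_l|^{\theta_1}|B_l|^{\theta_2}/v\ge1/v$. So there are at most $v$ pairs. Since $\log v=H(p)\ge\pi_l\log|A_l|$, we have $|A_l|\le v^v$, and likewise $|B_l|\le v^v$. The number $\log v$ is the maximum of $\min\{H(P'_1),H(P'_2)\}$ over distributions $P'$ on $\bigcup_lA_l\times B_l$: the projection of $P$ attains it, and Gibbs' inequality gives the upper bound. Hence the list of pairs $(|A_l|,|B_l|)$ determines $v$. This case gives at most $(n^{2n}+1)^n$ values.

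Now suppose that $\theta$ is positive. Let $S$ be the part of $T$ supported on $E$, so that (G1) and (G2) hold. For a graded change of bases $g$, inequality \eqref{eq:kkt} still holds on $\supp(g\cdot T)$. By Theorem~\ref{thm:sdw}, this support carries a distribution whose three marginal entropies are at least $\log v$. Gibbs' inequality and \eqref{eq:kkt} force it to have marginals $p,q,r$ and to be supported on $E\cap\supp(g\cdot T)=\supp(g\cdot S)$. This proves (G3).

Slices of $S$ from different classes have disjoint supports. If the slices were linearly dependent, a graded change of bases would therefore make one of them zero, contradicting (G3). The same holds in the other two directions, so $S$ is concise. Also $\aQ(S)\le F(\supp S)=v$. By Theorem~\ref{thm:cube}, we have $a\le v^3$ after permuting the factors.
\end{proof}

We use the freedom in (G3) to control the joint distribution of the last two indices. For a distribution on $E$, consider the random variables $U=-\log q_j$ and $V=-\log r_k$.

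\begin{lemma}\label{lem:tails}
For every graded model and every $\delta\in(0,1)$, there is a distribution $P$ on $E$ with marginals $p,q,r$ such that:
\begin{enumerate}[\upshape(a)]
\item $P(|U-V|\ge\log a+u)\le2e^{-u}$ for all $u\ge0$;
\item at most $a^{1-\delta}$ first indices occur in triples of $\supp P$ with $U+V<(1-\delta)\log a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each fibre $S_{ij}=\sum_kS_{ijk}e_k$ lies in the summand of a single class. Consider a class of the third factor, whose indices have probability $\rho$. For $\tau>0$, let $W_{\rho,\tau}$ be the span of the fibres $S_{ij}$ that lie in its summand and satisfy $q_j\ge\tau\rho$. This subspace does not depend on the graded bases of the first two factors. As $\tau$ varies these subspaces form a chain, so we can choose a graded basis of the third factor in which all of them are coordinate subspaces. Any distribution $P$ as in (G3) then satisfies
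\[
P(q_j\ge\tau r_k)\le\sum_\rho\rho\dim W_{\rho,\tau}\le\sum_{i,j}\frac{q_j}{\tau}=\frac a\tau.
\]
Choose the basis of the second factor in the symmetric way. Taking $\tau=ae^u$ gives (a).

The set $\Omega=\{(j,k):q_jr_k>a^{\delta-1}\}$ is a union of products of classes and has at most $a^{1-\delta}$ elements. The combinations of slices that vanish on $\Omega$ form a subspace of codimension at most $|\Omega|$. This subspace is graded, because slices from different classes have disjoint supports. So in a suitable graded basis of the first factor, at most $|\Omega|$ slices are nonzero on $\Omega$. The three choices of bases do not affect one another, and (G3) provides $P$.
\end{proof}

\subsection{Degenerating a tensor with a slice of large rank}

Bri\"et et al.\ \cite{BCLSZ} proved that sufficiently narrow concise tensors have maximal asymptotic subrank. We need a form of this with an explicit threshold. The use of Borel-fixed subspaces is borrowed from the study of border rank \cite{LM}.

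\begin{lemma}\label{lem:narrow}
Let $T$ be a tensor over any field whose $a\ge2$ slices are linearly independent. If one slice has rank $\rho\ge(a-1)^{a-1}+2a$, then $\aQ(T)=a$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed and that this slice is $I=\sum_{j\le\rho}E_{jj}$, where the $E_{jk}$ are matrix units. Consider the maps
\[
A\longmapsto\diag(h,D_1)\,A\,\diag(h^{-1},D_2),
\]
where $h$ is an invertible upper triangular $\rho\times\rho$ matrix and $D_1,D_2$ are invertible diagonal matrices. They form a connected solvable group that fixes $I$. By Borel's fixed point theorem, the orbit closure of the slice span in the Grassmannian contains a fixed subspace $\calA$. It has dimension $a$ and contains $I$, and $T$ degenerates to a tensor with slice span $\calA$.

Since the torus fixes $\calA$, this space is spanned by diagonal matrices in the leading $\rho\times\rho$ block and by matrix units outside the diagonal of that block. Suppose that one of these diagonal matrices $A$ is not a multiple of $I$. Then $A_{jj}\ne A_{kk}$ for at least $\rho-1$ pairs $j<k\le\rho$. For each such pair, taking $h=I+E_{jk}$ shows that $E_{jk}\in\calA$. This contradicts $\rho-1>a$. So we may take the slices to be $I$ and $a-1$ distinct matrix units.

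Multiply the rows and the columns containing these matrix units by a formal variable $\xi$, and multiply the $a-1$ corresponding slices by $\xi^{-2}$. At $\xi=0$ we obtain a direct sum. One summand has the $a-1$ matrix units as slices. The other has a single slice, an identity matrix of size at least $\rho'=(a-1)^{a-1}$. The support is tight. With $\eps=\theta_2+\theta_3$, equation \eqref{eq:add} shows that its value under $F_\theta$ is at least
\[
(a-1)^{1-\eps}+(\rho')^\eps.
\]
This convex function of $\eps$ has value $a$ and derivative $0$ at $\eps=0$. Theorem~\ref{thm:tight} now gives $\aQ(T)\ge a$.
\end{proof}

\section{Proofs of Theorems \ref{thm:dense}, \ref{thm:count} and \ref{thm:finite}}

\subsection{Approximating a real number}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We take the disjoint union of a fixed support with $n-3$ slices and a weighted support with three slices. Write $n-3=\sum_lm_l^2$ as a sum of at most four positive squares. Let $\Gamma$ be the disjoint union of the tight sets $\{((j,k),j,k):j,k\in[m_l]\}$. By \eqref{eq:add},
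\[
F_\theta(\Gamma)=f(\theta_2+\theta_3),\qquad\text{where }f(\eps)=\sum_lm_l^{2-\eps}.
\]
For $0\le\eps\le1$, the bound $m_l^2\le n-3$ and concavity give
\begin{equation}\label{eq:f}
(n-3)^{1-\eps/2}\le f(\eps)\le2^\eps(n-3)^{1-\eps/2}.
\end{equation}
For a probability vector $\pi\in\bbR^3$ and $Z\ge2$, define
\[
G(\eps,\pi,Z)=f(\eps)+\exp\Bigl((1-\eps)H(\pi)+\eps\sum_i\pi_i\log(Z/\gamma_i)\Bigr).
\]
This function is continuous, convex in $\eps$ and quasi-concave in $\pi$. By Sion's minimax theorem \cite{Sion}, we can define a continuous function of $Z$ by
\[
G^*(Z)=\min_{0\le\eps\le1}\max_\pi G(\eps,\pi,Z)=\max_\pi\min_{0\le\eps\le1}G(\eps,\pi,Z).
\]

We first find a large solution $Z$ of $G^*(Z)=x$. We may assume that $\delta\le1$. Put
\[
C=C(t)+\delta,\qquad Z_0=x^{x/(6C)},\qquad \eps_0=\frac{6C\log C}{x\log x}.
\]
Then $Z_0^{\eps_0}=C$. By \eqref{eq:f}, uniformly in $t$,
\[
G^*(Z_0)\le f(\eps_0)+3(2Z_0)^{\eps_0}\le n-3-3C\log C+3C+o(1)=x+t-\psi(C)+o(1).
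\]
Convexity of $\psi$ gives $\psi(C)-t\ge\psi(1+\delta)>0$. Hence $G^*(Z_0)<x$ for large $x$. On the other hand, for uniform $\pi$ we have $G(\eps,\pi,Z)\ge(n-3)^{1-\eps/2}+3(Z/6)^\eps$. The right side is convex in $\eps$, equals $n$ at $\eps=0$, and has positive derivative there when $Z$ is large enough. For such $Z$ we get $G^*(Z)\ge n>x$. So we can fix $Z\ge Z_0$ with $G^*(Z)=x$.

Let $(\eps^*,\pi^*)$ be a saddle point of $G(\cdot,\cdot,Z)$. Since $x\ge(Z/2)^{\eps^*}$ and $Z>2x^2$, we have $\eps^*\le1/2$. The vector $\pi^*$ maximizes $G(\eps^*,\cdot,Z)$, so $\pi_i^*$ is proportional to $\gamma_i^{-\eps^*/(1-\eps^*)}$. In particular $\pi_i^*\ge1/9$.

Apply Lemma~\ref{lem:digits} to $\mu=Z\pi^*$. We obtain a weighted support $(\Phi,w)$ whose mass vector is within $\Delta=\exp(-c_0Z/9)$ of $\mu$. Write this mass vector as $Z'\pi'$, where $\pi'$ is a probability vector. Then
\begin{equation}\label{eq:close}
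|Z'-Z|=O(\Delta),\qquad\|\pi'-\pi^*\|_\infty=O(\Delta/Z).
\end{equation}
For any distribution $P$ on $\Phi$, apply Gibbs' inequality with the probability vector $m/Z'$ and use \eqref{eq:product}. This gives
\[
H(P_2)+H(P_3)\le2\sum_iP_1(i)\log(Z'/\gamma_i).
\]
For $P=w/Z'$ equality holds, and moreover $P_1=\pi'$ and $P_2=P_3$. Let $\Psi=\Gamma\sqcup\Phi$. The distribution $w/Z'$ gives a lower bound on $F_\theta(\Psi)$ for every $\theta$, and the choice $\theta=(1-\eps^*,\eps^*/2,\eps^*/2)$ gives an upper bound on $F(\Psi)$. By \eqref{eq:add} these bounds read
\[
\min_\eps G(\eps,\pi',Z')\le F(\Psi)\le\max_\pi G(\eps^*,\pi,Z').
\]
If we replace $\pi',Z'$ by $\pi^*,Z$, both outer expressions become $x$. The exponential term in $G$ is $O(Z)$. By \eqref{eq:close} and the bound $\pi^*_i\ge1/9$, the replacement changes its exponent by $O(\Delta/Z)$. Hence $|F(\Psi)-x|=O(\Delta)$. The theorem follows because $Z\ge Z_0\ge x^{(\kappa(t)-\delta/6)x}$.
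\end{proof}

\subsection{Counting the values of the asymptotic slice rank}

Fix $s\in[0,1)$ and let $n$ be large. By Lemma~\ref{lem:model}, it is enough to count the non-integers $v\in[n-1,n-s]$ that have a graded model with $S$ concise and $a\le n^3$. Fix such a model. Since $H(p)=\log v$, we have $a\ge n$. Order the first indices so that $p_1\ge p_2\ge\dots\ge p_a$, and put
\[
\alpha=\frac{\theta_2}{\theta_2+\theta_3},\qquad
\sigma_i=\frac{\log v+\theta_1\log p_i}{1-\theta_1}.
\]
By the definition of $E$,
\begin{equation}\label{eq:sigma}
\sigma_i=-\alpha\log q_j-(1-\alpha)\log r_k\qquad\text{for }(i,j,k)\in E.
\end{equation}
Every first index occurs in $E$, so $\sigma_1\ge\dots\ge\sigma_a\ge0$. A triple $(i,j,k)\in E$ has $q_j\ge e^{-\sigma_i}$ or $r_k\ge e^{-\sigma_i}$. Thus the $i$-th slice of $S$ is supported on the union of at most $e^{\sigma_i}$ rows and at most $e^{\sigma_i}$ columns, and its rank is at most $2e^{\sigma_i}$.

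\begin{lemma}\label{lem:three}
We have $\sigma_1\le n\log n$. Moreover, uniformly over the models under consideration,
\[
\sigma_1+\sigma_2+\sigma_3\le(3\kappa(s)+o(1))\,n\log n.
\]
\end{lemma}

\begin{proof}
Gibbs' inequality and the definition of $\sigma_i$ show that every probability vector $p'$ on $[a]$ satisfies
\begin{equation}\label{eq:test}
H(p')\ge\log v\quad\Longrightarrow\quad\sum_ip'_i\sigma_i\le\log v.
\end{equation}
Taking $p'=p$ and using $p_1\ge e^{-H(p)}=1/v$ gives the first claim.

Suppose that $a>n+\sqrt n$. Put $a'=\lfloor n+\sqrt n\rfloor$ and $\lambda=1-\log n/\log a'$. Let $p'$ have mass $\lambda$ at the index $1$ and spread the rest evenly over $a'$ other indices. Then $H(p')\ge(1-\lambda)\log a'=\log n$. By \eqref{eq:test}, $\sigma_1\le(\log n)/\lambda=O(\sqrt n\log^2n)$, which suffices.

From now on assume $n\le a\le n+\sqrt n$. We show that the remaining slices use up half of the right side of \eqref{eq:test}, in the sense that
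\begin{equation}\label{eq:half}
\frac1a\sum_{i>3}\sigma_i\ge\bigl(\tfrac12-o(1)\bigr)\log n.
\end{equation}
The relative entropy of $p$ with respect to the uniform distribution is $\log(a/v)=o(1)$. By Pinsker's inequality, their total variation distance is $o(1)$. Fix $\delta\in(0,1)$ and take $P$ from Lemma~\ref{lem:tails}. Let $A$ be the event that $i>3$ and $p_i\le(1+\delta)/a$. Then $P(A)=1-o(1)$. By \eqref{eq:sigma},
\[
\frac{1+\delta}{a}\sum_{i>3}\sigma_i\ge\bbE[\sigma_i1_A]
=\tfrac12\bbE[(U+V)1_A]+\bigl(\alpha-\tfrac12\bigr)\bbE[(U-V)1_A].
\]
A set of at most $a^{1-\delta}$ first indices has probability $o(1)$, and $U+V\ge0$. So Lemma~\ref{lem:tails}(b) shows that the first term on the right is at least $\frac12(1-\delta-o(1))\log a$. For the second term, $\bbE[U-V]=H(q)-H(r)=0$. Lemma~\ref{lem:tails}(a) therefore gives
\[
\bigl|\bbE[(U-V)1_A]\bigr|\le\bbE\bigl[|U-V|1_{A^c}\bigr]\le P(A^c)\log a+2=o(\log a).
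\]
Since $\delta$ is arbitrary, \eqref{eq:half} follows.

If $s=0$, put $C=1$. Otherwise fix any $C$ with $1\le C<C(s)$. Let $p'$ have mass $C/a$ at each of the indices $1,2,3$ and be constant on the other indices. Then $H(p')\ge\log v$ for large $n$. This is clear if $C=1$. If $s>0$, it follows from $\psi(C)<s$ and
\[
\log a-H(p')=\frac{\psi(C)+o(1)}a,\qquad\log a-\log v\ge\frac{a-v}a\ge\frac sa.
\]
For $i>3$ we have $p'_i=(1-o(1))/a$. Combining \eqref{eq:test} and \eqref{eq:half} gives
\[
\frac Ca(\sigma_1+\sigma_2+\sigma_3)\le\bigl(\tfrac12+o(1)\bigr)\log n.
\]
Since $a\sim n$, letting $C$ tend to $C(s)$ proves the lemma.
\end{proof}

In particular, conciseness of $S$ gives $b,c\le2ae^{\sigma_1}\le2n^{n+3}$. Next we encode $v$ by much less data than the support of $S$.

\begin{lemma}\label{lem:encode}
The number $v$ can be recovered, by a rule independent of the model, from a list of $O\bigl(a\,e^{(2\sigma_2+\sigma_3)/3}\bigr)$ nonnegative integers, each at most $n^{O(n)}$.
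\end{lemma}

\begin{proof}
Form a bipartite graph whose vertices are the classes of the second and third factors. Join classes $Q$ and $R$ by an \emph{$i$-edge} if $\{i\}\times Q\times R\subseteq E$. For each $i$, the $i$-edges form a matching. By \eqref{eq:sigma}, each $i$-edge has an endpoint whose indices have probability at least $e^{-\sigma_i}$. So there are at most $d=2ae^{\sigma_3}$ edges with $i\ge3$. Call their endpoints \emph{marked}.

We bring the first two slices of $S$ into normal form by a graded change of bases in the last two factors. By a \emph{component} we mean a connected component of the graph formed by the $1$-edges and $2$-edges. There are two cases.
\begin{itemize}
\item Suppose $p_1=p_2$. The $1$-edges and the $2$-edges coincide, so each component is a single class or a pair of classes. On each component, put the two slices into Kronecker normal form \cite[Chapter XII]{Gan}. This splits the rows and columns into indecomposable \emph{pieces}, where a zero row or column counts as a piece. For a given number of indices, a piece has one of at most five support patterns: the two singular forms, and the Jordan forms with eigenvalue $0$, with eigenvalue $\infty$, or with any other eigenvalue.

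\item Suppose $p_1>p_2$. Following a $1$-edge and then a $2$-edge multiplies $q_j$ by the fixed factor $(p_1/p_2)^{\theta_1/\theta_2}>1$. Hence each component is a path. Give its classes consecutive positions in $[0,b+c]$, with classes of the second factor in even positions and $1$-edges joining positions $2l$ and $2l+1$. On this component the two slices form a representation of a quiver of type $A$, which is a direct sum of interval representations \cite{Gab}. These are the pieces. A piece has one index in each class of an interval of positions, and its nonzero entries join consecutive indices.
\end{itemize}
In both cases the first two slices are block diagonal with respect to the pieces. On a piece with $\ell'$ indices, counting rows and columns together, the second slice has rank at least $(\ell'-2)/2$.

Let $\Psi$ consist of the triples of $\supp S$ with $i\le2$ and all triples of $E$ with $i\ge3$. Then $F(\Psi)=v$ by \eqref{eq:sandwich}, so it is enough to encode $\Psi$ up to renaming of indices.

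First record $a$ and which of the two cases holds. Number the marked classes and the components that contain them. For each marked class, record its factor, its component and, in the second case, its position. Record all $i$-edges with $i\ge3$. This takes $O(d)$ integers.

Next assign a \emph{type} to each piece. The type records the number of indices and the support pattern; in the second case the pattern is fixed by the parity of the first position. If the piece meets a marked class, the type also records its component and, in the second case, its interval. A type is given by $O(1)$ integers. Together with the data above, it tells us which indices of the piece lie in which marked classes. Hence the list of types that occur, with their multiplicities, completes a description of $\Psi$.

It remains to count these types. Put $\ell=4e^{(\sigma_2-\sigma_3)/3}\ge4$. A marked class lies in at most $\ell^2$ intervals with at most $\ell$ elements. So pieces with at most $\ell$ indices have $O(d\ell^2)$ types. Each larger piece contributes at least $\ell/4$ to the rank of the second slice, so there are at most $8e^{\sigma_2}/\ell$ larger pieces. The total length of the description is
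\[
O\bigl(d\ell^2+e^{\sigma_2}/\ell\bigr)=O\bigl(a\,e^{(2\sigma_2+\sigma_3)/3}\bigr).
\]
Every integer in it is $O(a+b+c)$, and so is at most $n^{O(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We have $2\sigma_2+\sigma_3\le\sigma_1+\sigma_2+\sigma_3$ and $a\le n^3$. By Lemmas~\ref{lem:three} and~\ref{lem:encode}, each value under consideration is determined by a list of at most $n^{(\kappa(s)+o(1))n}$ integers, each at most $n^{O(n)}$. The number of such lists is $\exp(n^{(\kappa(s)+o(1))n})$. This bound also absorbs the exceptions in Lemma~\ref{lem:model}.
\end{proof}

\subsection{Counting the values of the asymptotic subrank over a finite field}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $v\le x$ be a non-integral value. It is attained by a concise tensor $T$ of format $a\times b\times c$ with $a\le b,c$. By Theorem~\ref{thm:cube}, $a\le x^3$. Put $k=\lfloor v\rfloor+1$, so that $2\le k\le a$. Any $k$ slices of $T$ are linearly independent, and they form a restriction of $T$ whose asymptotic subrank is less than $k$. By Lemma~\ref{lem:narrow}, every slice has rank less than $(k-1)^{k-1}+2k\le x^x+2x+2$. Conciseness now gives $b,c\le x^3(x^x+2x+2)$. So all non-integral values up to $x$ are attained in a single tensor space of dimension $x^{2x+O(1)}$. This space has $\exp(x^{2x+O(1)})$ elements.
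\end{proof}

\section{Open problems}

\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold for $\calV=\calQ(\bbF)$? Over $\bbC$ this would follow from $\aQ=\aSR$, which is posed as a problem in \cite{BCLSZ}. Over finite fields we have only placed the constant between $1/6$ and $2$.
\item The sets $\calT\subseteq\calS$ obey the same laws. Are they equal?
\item Theorem~\ref{thm:main} describes the longest gaps, but gives no lower bound on an individual gap. Is every non-integral element of $\calS$ at distance at least $\exp(-n^{O(n)})$ from the integer $n$?
\end{enumerate}

\end{document}
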